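\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Tri}{\mathcal{T}_{\M}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fan}{\mathrm{fan}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Sfr}{\mathfrak{s}}
\newcommand{\Tfr}{\mathfrak{t}}
\newcommand{\arc}[1]{\overline{#1}}
\newcommand{\Sq}[2]{%
\begin{tikzpicture}[baseline=-.5ex,scale=.65,font=\scriptsize]
  \coordinate (v1) at (-1,-1); \coordinate (v2) at (-1,1);
  \coordinate (v3) at (1,1);   \coordinate (v4) at (1,-1);
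  \draw (v1) -- node[left]{$w_1$} (v2) -- node[above]{$w_2$} (v3)
        -- node[right]{$w_3$} (v4) -- node[below]{$w_0$} (v1);
  \draw[thick] (#1) -- node[fill=white,inner sep=1pt]{$(a,b)$} (#2);
\end{tikzpicture}}

\title{Noncrossing decorated cliques: Koszulity by a change of labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo proved that the operad $\NC\M$ of noncrossing cliques decorated by a finite
unitary magma $\M$ is binary, quadratic, and Koszul, and that it has a
Poincar\'e--Birkhoff--Witt basis. A short proof of this theorem is given, valid for
infinite magmas as well. It uses neither generating series nor Gr\"obner bases. Its main
step is a linear change of the labels of the diagonals, which splits the bar complex into
cones and complexes of dissections of a polygon. A similar change of labels gives an
explicit partial composition for the Koszul dual of $\NC\M$, answering a question of
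Giraudo.
\end{abstract}

\maketitle

\section{Introduction}
Polygons with noncrossing chords are classical objects of enumerative
combinatorics~\cite{FN99}, and gluing them along their sides leads to
operads~\cite{CG14}. In~\cite{Gir20}, Giraudo associates such an operad $\NC\M$ with each
unitary magma $\M$. The sides and chords carry elements of $\M$, and the labels of two glued
sides are multiplied. The main theorem about this operad was announced in~\cite{Gir17} and
is proved in~\cite{Gir23}. It states that, for finite $\M$, the operad $\NC\M$ is generated
by its triangles subject to three families of quadratic relations, that the normal forms of
an explicit rewrite rule are a Poincar\'e--Birkhoff--Witt basis, and that $\NC\M$ is Koszul.

The only earlier proof that we know is Giraudo's. It encodes cliques by trees of bubbles and
derives an algebraic equation for the Hilbert series. It then shows that the generating
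series of the normal forms satisfies the same equation. Confluence and the presentation are
deduced from this equality, which requires $\M$ to be finite. Koszulity comes last, from the
criterion of Hoffbeck~\cite{Hof10} and of Dotsenko and Khoroshkin~\cite{DK10}.

We prove the whole statement, for every $\M$, without these tools
(Theorems~\ref{thm:presentation} and~\ref{thm:koszul}). We glue polygons but postpone the
multiplications, so that each glued arc carries a pair $(a,b)\in\M^2$. A tree of cliques is
then a single labeled polygon. In this picture, the normal form of a clique is obtained by
triangulating each of its regions by a fan, and the presentation follows with no counting.
For Koszulity, we replace each label $(a,b)$ with $b\ne\one$ by
\[
    (a,b)-(a\star b,\one).
\]
The bar differential kills these new labels, and the product $\star$ disappears from it.
Each direct summand of the bar complex is then either a cone or a complex of unlabeled
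dissections. Apart from the characterization of Koszulity by the bar complex, the proof
relies on no outside result.

Several ingredients are borrowed. The relations and the rewrite rule are those
of~\cite{Gir23}, and our termination argument is a variant of the one given there. That
paper also expands each region into a comb, in order to compute dimensions. The homology of
complexes of dissections is classical: it follows from the polytopality of the
associahedron~\cite{Lee89} and expresses the Koszulity of the associative
operad~\cite{Mar99}. We include a proof by a standard cone argument (see~\cite{BE10} for
related ones). Vatne~\cite{Vat04} has used associahedral summands of bar complexes to prove
the Koszulity of other operads. To our knowledge, the splitting by a change of labels is
new, and so is the realization of the Koszul dual in Theorem~\ref{thm:dual}, which is asked
for in the conclusion of~\cite{Gir23}.

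Section~\ref{sec:tools} contains two lemmas on unlabeled polygons and our conventions on
operads. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:dual},
which is not needed for that proof, deals with the Koszul dual.

\subsubsection*{General notations and conventions}
Operads are nonsymmetric and defined over a field $\K$, of characteristic zero as
in~\cite{Gir23}. We write $\K\langle X\rangle$ for the vector space with basis $X$.
Throughout, $\M$ is a unitary magma, that is, a set with a product $\star$ and a two-sided
unit $\one$. It may be infinite, except in Section~\ref{sec:dual}.

\section{Elementary definitions and tools}\label{sec:tools}

\subsection{Polygons and dissections}

\subsubsection{Regions and fans}
For $n\ge2$, let $P_n$ be a convex polygon with consecutive vertices $1,\dots,n+1$. Its
\emph{arcs} are the segments $\arc{xy}$ with $x<y$. The arc from $i$ to $i+1$ is the $i$th
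\emph{edge}, the arc from $1$ to $n+1$ is the \emph{base}, and the other arcs are
\emph{diagonals}. A \emph{dissection} is a possibly empty set of pairwise noncrossing
diagonals. It has at most $n-2$ elements, with equality for \emph{triangulations}.

A dissection $S$ divides $P_n$ into \emph{regions}. A region with vertices
$z_1<\dots<z_k$ is itself a polygon, with base $\arc{z_1z_k}$. Each diagonal of $S$ is an
edge of one region, its \emph{parent}, and the base of another, its \emph{child}. This is
the usual bijection between dissections of $P_n$ and ordered trees with $n$ leaves whose
nodes have at least two children. Regions correspond to nodes, and diagonals to inner edges.

A diagonal of a triangulation is \emph{left} if it is the first edge of its parent. Its
parent and child then form a quadrilateral $x<y<z<u$ in which it is $\arc{xz}$. To
\emph{flip} it is to replace it by $\arc{yu}$. Finally, $\fan(S)$ denotes the set of the
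diagonals $\arc{z_iz_k}$, $2\le i\le k-2$, taken over all regions $z_1<\dots<z_k$ of $S$.

\begin{Lemma}\label{lem:fan}
For any dissection $S$, the only triangulation that contains $S$ and has no left diagonal
outside $S$ is $S\cup\fan(S)$.
\end{Lemma}
\begin{proof}
In $S\cup\fan(S)$, the diagonal $\arc{z_iz_k}$ is the second edge of its parent
$z_{i-1}z_iz_k$, so it is not left. Conversely, take such a triangulation and a region
$z_1<\dots<z_k$ of $S$. The first edge of the triangle with base $\arc{z_1z_k}$ cannot be a
diagonal of this region, so this triangle is $z_1z_2z_k$. Repeat with the base
$\arc{z_2z_k}$, and so on.
\end{proof}

\subsubsection{Complexes of dissections}
Fix a total order on the diagonals of $P_n$, and let $\Lambda$ be the exterior algebra that
they generate. We identify a set of diagonals with the product of its elements in increasing
order. For a set $N$ of diagonals and $D=\{e_1<\dots<e_k\}$, put
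\[
    \partial_N D:=\sum_{j\,:\,e_j\notin N}(-1)^{j-1}\,D\setminus\{e_j\}.
\]
This is a differential on $\Lambda$, and
$\partial_N(f\wedge D)+f\wedge\partial_N D=D$ for each diagonal $f\notin N$. Hence a
subcomplex of $(\Lambda,\partial_N)$ that is stable under multiplication by some diagonal
$f\notin N$ is acyclic. We call it a \emph{cone} with \emph{apex} $f$.

For a dissection $S$, let $A(S)$ be the subcomplex of $(\Lambda,\partial_S)$ spanned by the
dissections containing~$S$.

\begin{Lemma}\label{lem:sphere}
The homology of $A(S)$ is concentrated in degree $n-2$.
\end{Lemma}
\begin{proof}
Put $F:=\fan(S)$ and filter $A(S)$ by $\#(D\cap F)$. The associated graded complex is the
direct sum, over $E\subseteq F$, of the complexes $A_E$ spanned by the dissections
$D\supseteq S$ with $D\cap F=E$, with differential $\partial_{S\cup F}$. The complex $A_F$
is spanned by the triangulation $S\cup F$, of degree $n-2$. As the filtration is finite, it
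suffices to show that $A_E$ is a cone for $E\ne F$.

In this case, some region $Q$ of $S\cup E$ is not a triangle. One vertex $v$ of $Q$ is the
largest vertex of the region of $S$ containing $Q$. Let $f\notin S\cup F$ be the diagonal
joining the two neighbors of $v$ in $Q$. A diagonal that crosses $f$ but no element of
$S\cup E$ is a diagonal of $Q$ ending at $v$, so it lies in $F\setminus E$. Thus no
dissection of $A_E$ contains a diagonal crossing $f$, and $f$ is an apex.
\end{proof}

\subsection{Presentations and Koszulity}

\subsubsection{Rewrite rules}
The free operad $\Free(G)$ on a set $G$ of binary generators has as basis the binary trees
with nodes labeled by $G$. An operad has the \emph{presentation} $(G,\Rel)$ if it is
isomorphic to $\Free(G)/\langle\Rel\rangle$, where $\langle\Rel\rangle$ is the ideal
generated by the subspace $\Rel$. Here $\Rel$ will always lie in arity $3$, so the
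presentation is binary and quadratic.

An \emph{orientation} of $\Rel$ is a set of rules $\Sfr\to\Tfr$ between trees such that the
differences $\Sfr-\Tfr$ span $\Rel$. A rewriting step replaces an occurrence of $\Sfr$ in a
tree by $\Tfr$, and a \emph{normal form} is a tree to which no step applies. The orientation
is \emph{convergent} if there is no infinite sequence of steps and each tree rewrites to
only one normal form. As in~\cite{Gir23}, the normal forms are then called a
\emph{Poincar\'e--Birkhoff--Witt basis}.

\subsubsection{The bar complex}
Let $\Oca$ be an operad with a binary quadratic presentation, and let $n\ge2$. In degree
$k$, the \emph{bar complex} $B(n)$ is spanned by the ordered trees with $n$ leaves and $k$
inner edges whose nodes are labeled, multilinearly, by elements of $\Oca$ of the matching
arities, all at least $2$. The inner edges of such a tree $\Tfr$ correspond to diagonals
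$e_1<\dots<e_k$ of $P_n$, and
\begin{equation}\label{eq:bar}
    \partial\Tfr:=\sum_{j=1}^k(-1)^{j-1}\,\Tfr/e_j,
\end{equation}
where $\Tfr/e_j$ is obtained by contracting $e_j$ and composing the labels of its two ends.
The operad $\Oca$ is \emph{Koszul} if, for all $n\ge2$, the homology of $B(n)$ is
concentrated in degree $n-2$. This standard definition is equivalent to the acyclicity of
the Koszul complex, which is the one quoted in~\cite{Gir23}; see \cite[Section~4]{GK94} and
\cite[Chapter~7]{LV12}.

\section{The noncrossing clique operad}\label{sec:main}

\subsection{Cliques and cut cliques}
An \emph{$\M$-clique} $\pp$ of arity $n\ge2$ is a labeling of all the arcs of $P_n$ by
$\M$. We write $\pp_0$ for the label of the base and $\pp_i$ for that of the $i$th edge. A
diagonal is \emph{solid} if its label is not $\one$, and $\pp$ is \emph{noncrossing} if its
solid diagonals form a dissection. The operad $\NC\M$ of~\cite{Gir20} has as basis the
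noncrossing $\M$-cliques, together with a unit in arity~$1$. The composition
$\pp\circ_i\qq$ glues the base of $\qq$ onto the $i$th edge of $\pp$. The common arc gets
the label $\pp_i\star\qq_0$, the other arcs of $\pp$ and $\qq$ keep their labels, and the
new diagonals get the label $\one$. We denote by $\Tri$ the set of the \emph{triangles},
which are the $\M$-cliques of arity $2$, and by $\ev:\Free(\Tri)\to\NC\M$ the operad
morphism fixing each of them.

A \emph{cut clique} is a labeling of the base and edges of $P_n$ by $\M$, and of its
diagonals by $\M\sqcup\M^2$, such that the diagonals not labeled by $\one\in\M$ form a
dissection. Its \emph{cuts} are the diagonals labeled by pairs, the pair $(\one,\one)$
included.

\begin{Lemma}\label{lem:cut}
The trees with $n\ge2$ leaves whose nodes are labeled by noncrossing $\M$-cliques of arities
at least $2$ are in bijection with the cut cliques on $P_n$. Inner edges correspond to cuts,
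and contracting an inner edge replaces the label $(a,b)$ of its cut by $a\star b$.
\end{Lemma}
\begin{proof}
Glue the cliques as the tree prescribes, but label each common arc by the pair
$(\pp_i,\qq_0)$ instead of the product $\pp_i\star\qq_0$. To go back, slice the polygon along
its cuts, and for a cut labeled $(a,b)$, give $a$ to the parent and $b$ to the child. Nothing
is lost, since no solid diagonal crosses a cut. The last assertion is the definition
of~$\circ_i$.
\end{proof}

We identify the two families. In particular, a tree on $\Tri$ is a triangulation with base
and edges labeled by $\M$ and diagonals labeled by $\M^2$, and $\ev$ multiplies out all its
pairs.

\subsection{Presentation and Koszulity}

\subsubsection{Space of relations}
The trees of arity $3$ on $\Tri$ are
\[
    \lambda_w(a,b):=\Sq{v1}{v3}
    \qquad\text{and}\qquad
    \rho_w(a,b):=\Sq{v2}{v4},
\]
where $a,b\in\M$ and $w=(w_0,w_1,w_2,w_3)\in\M^4$. The first is a composition $\circ_1$ of
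two triangles, and the second is a composition $\circ_2$. In this notation, the space of
relations $\Rel$ of~\cite{Gir23} is spanned by
\begin{subequations}
\begin{align}
    \lambda_w(a,b)-\lambda_w(a',b'),&\qquad a\star b=a'\star b'\ne\one,\\
    \lambda_w(a,b)-\rho_w(a',b'),&\qquad a\star b=a'\star b'=\one,\label{eq:rel2}\\
    \rho_w(a,b)-\rho_w(a',b'),&\qquad a\star b=a'\star b'\ne\one.
\end{align}
\end{subequations}
Equivalently, \emph{$\Rel$ is spanned by the differences of two trees of arity $3$ with the
same evaluation}. Indeed, the only such differences missing from the list involve two trees
of the same shape with $a\star b=a'\star b'=\one$, and each of them is a difference of two
elements~\eqref{eq:rel2}.

\subsubsection{Rewrite rule}
The rule $\to$ of~\cite{Gir23} reads
\begin{subequations}
\begin{align}
    \lambda_w(a,b)&\to\lambda_w(a\star b,\one),&&b\ne\one,\label{eq:rw1}\\
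    \lambda_w(a,b)&\to\rho_w(\one,\one),&&a\star b=\one,\label{eq:rw2}\\
    \rho_w(a,b)&\to\rho_w(a\star b,\one),&&b\ne\one.\label{eq:rw3}
\end{align}
\end{subequations}
A rewriting step therefore modifies a single cut and preserves the evaluation. It either
changes a label $(a,b)$ with $b\ne\one$ into $(a\star b,\one)$, or flips a left cut with
$a\star b=\one$ and labels it $(\one,\one)$.

\begin{Lemma}\label{lem:normal}
The rule $\to$ terminates, and each noncrossing $\M$-clique is the evaluation of exactly one
normal form.
\end{Lemma}
\begin{proof}
In arity $n$, add the number of labels $(a,b)$ with $b\ne\one$ to the sum of $n-x$ over all
cuts $\arc{xy}$. This nonnegative integer decreases at each step: \eqref{eq:rw1}
and~\eqref{eq:rw3} lower the first term and fix the second, while \eqref{eq:rw2} lowers the
second without raising the first.

A tree is a normal form if and only if each cut has a label of the form $(a,\one)$ and no
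left cut has the label $(\one,\one)$. Let $\pp$ be a noncrossing $\M$-clique, with set of
solid diagonals $S$. A normal form evaluating to $\pp$ has the base and edge labels of
$\pp$, and each of its cuts $e$ has the label $(\pp(e),\one)$. So it amounts to a
triangulation that contains $S$ and has no left diagonal outside $S$. By
Lemma~\ref{lem:fan}, there is exactly one.
\end{proof}

\begin{Theorem}\label{thm:presentation}
For any unitary magma $\M$, the operad $\NC\M$ has the presentation $(\Tri,\Rel)$. The rule
$\to$ is a convergent orientation of $\Rel$, and its normal forms are a
Poincar\'e--Birkhoff--Witt basis of $\NC\M$.
\end{Theorem}
\begin{proof}
Rewriting preserves evaluations. By Lemma~\ref{lem:normal}, each tree thus rewrites to a
unique normal form, which depends only on its evaluation. In arity $3$, it follows that the
differences of the two sides of the rules span $\Rel$. So $\to$ is a convergent orientation
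of $\Rel$, and the normal forms span $\Free(\Tri)/\langle\Rel\rangle$. The morphism $\ev$
factors through this quotient and sends the normal forms bijectively onto a basis of
$\NC\M$. Hence it induces an isomorphism.
\end{proof}

\subsubsection{Koszulity}

\begin{Theorem}\label{thm:koszul}
For any unitary magma $\M$, the operad $\NC\M$ is Koszul.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:cut}, the cut cliques on $P_n$ are a basis of $B(n)$, graded by the number
of cuts. The differential~\eqref{eq:bar} applies the linear map
\[
    \mu:\K\langle\M^2\rangle\to\K\langle\M\rangle,\qquad (a,b)\mapsto a\star b,
\]
to one cut at a time. For $b\ne\one$, put
\[
    [a,b]:=(a,b)-(a\star b,\one).
\]
The pairs $(a,\one)$ and the brackets $[a,b]$ form a basis of $\K\langle\M^2\rangle$, in
which
\begin{equation}\label{eq:mu}
    \mu(a,\one)=a,\qquad \mu[a,b]=0.
\end{equation}
Making this change of basis on every cut, we obtain a new basis of $B(n)$, formed by the cut
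cliques whose cuts are labeled by pairs $(a,\one)$ or by brackets.

Define the \emph{type} of a new basis element by replacing each of its labels $(a,\one)$ by
$a$. By~\eqref{eq:mu}, the differential preserves the type, so $B(n)$ is a direct sum of
subcomplexes indexed by types. Fix a type. Let $S$ be the dissection formed by its diagonals
not labeled by $\one$, and let $N\subseteq S$ consist of those labeled by brackets. A basis
element of this type is determined by its set $C$ of cuts, and $C$ can be any set containing
$N$ such that $C\cup S$ is a dissection. By~\eqref{eq:bar} and~\eqref{eq:mu}, the
differential acts on these sets as $\partial_N$.

If $N\ne S$, this summand is a cone, with any element of $S\setminus N$ as apex. If $N=S$,
it is $A(S)$, whose homology is concentrated in degree $n-2$ by Lemma~\ref{lem:sphere}.
\end{proof}

\section{Koszul dual}\label{sec:dual}
In this section $\M$ is finite. The Koszul dual of $\NC\M$ is
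$\NC\M^!:=\Free(\Tri)/\langle\Rel^\perp\rangle$. The annihilator is taken for the bilinear
form in which distinct trees are orthogonal, each $\lambda_w(a,b)$ has square $1$, and each
$\rho_w(a,b)$ has square $-1$.

\subsection{Presentation}
Extend $\lambda_w$ and $\rho_w$ linearly to $\K\langle\M^2\rangle$, and for $c\in\M$ put
$\sigma_c:=\sum_{a\star b=c}(a,b)$. We first recover the presentation found
in~\cite{Gir23}.

\begin{Proposition}\label{prop:dual}
The space $\Rel^\perp$ is spanned by the elements $\lambda_w(\sigma_c)$ and
$\rho_w(\sigma_c)$ with $c\ne\one$, and $\lambda_w(\sigma_\one)-\rho_w(\sigma_\one)$, for
$w\in\M^4$.
\end{Proposition}
\begin{proof}
An element is orthogonal to $\Rel$ if and only if its coefficients, after those of the trees
$\rho_w(a,b)$ are negated, are constant on each fiber of $\ev$. The listed elements are the
signed sums of these fibers.
\end{proof}

\subsection{Combinatorial realization}
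Let $\Pi:=\{(a,b)\in\M^2:b\ne\one\}$. A \emph{$\Pi$-dissection} of arity $n\ge2$ consists of
a labeling of the base and edges of $P_n$ by $\M$, and a dissection labeled by $\Pi$. Given
$\Pi$-dissections $\pp$ and $\qq$, glue the base of $\qq$ onto the $i$th edge of $\pp$. We
denote the result by $g_\pi$ if the common arc is kept with the label $\pi\in\Pi$, and by
$g_\varnothing$ if it is erased.

\begin{Theorem}\label{thm:dual}
For any finite unitary magma $\M$, the unit and the $\Pi$-dissections form a basis of
$\NC\M^!$, in which
\[
    \pp\circ_i\qq=
    \begin{cases}
        g_{(\pp_i,\qq_0)} & \text{if } \qq_0\ne\one,\\[1ex]
        -\sum_{(a,b)\in\Pi,\ a\star b=\pp_i}\,g_{(a,b)}
            & \text{if } \qq_0=\one \text{ and } \pp_i\ne\one,\\[1ex]
        g_\varnothing-\sum_{(a,b)\in\Pi,\ a\star b=\one}\,g_{(a,b)}
            & \text{if } \qq_0=\pp_i=\one.
    \end{cases}
\]
\end{Theorem}
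\begin{proof}
The set $\Pi\cup\{\sigma_c:c\in\M\}$ is a basis of $\K\langle\M^2\rangle$, because
\begin{equation}\label{eq:sigma}
    (c,\one)=\sigma_c-\sum_{(a,b)\in\Pi,\ a\star b=c}(a,b).
\end{equation}
Use this basis on all the cuts of the trees on $\Tri$. The ideal $\langle\Rel^\perp\rangle$
is spanned by the elements obtained by placing a relation of Proposition~\ref{prop:dual} in
a quadrilateral, the rest of the polygon being triangulated and labeled arbitrarily. So it
is spanned by the triangulations having a label $\sigma_c$ with $c\ne\one$, and by the
differences of two triangulations related by the flip of a cut labeled~$\sigma_\one$.

The quotient therefore has as basis the classes, under these flips, of the triangulations
labeled by $\Pi\cup\{\sigma_\one\}$. Erasing the cuts labeled $\sigma_\one$ maps these
classes onto the $\Pi$-dissections. This map is injective. Indeed, let $S$ be the set of
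cuts labeled by $\Pi$, and flip left cuts outside $S$ as long as possible. Each flip
increases the smaller endpoint of a cut, so the process stops, and by Lemma~\ref{lem:fan} it
stops at $S\cup\fan(S)$.

Finally, grafting two trees keeps their cuts and creates one more, labeled $(\pp_i,\qq_0)$.
If $\qq_0=\one$, we expand this label by~\eqref{eq:sigma}, and the formula follows.
\end{proof}

The \emph{noncrossing dual $\M$-cliques} of~\cite{Gir23} are the same objects, except that
the base and edge labels $a$ are written $(a,a)$ and the diagonals of the dissection carry
pairs $(a,b)$ with $a\ne b$. Replacing each label $(a,a)\in\Pi$ of a diagonal by $(a,\one)$
gives a bijection between the two families. Thus Theorem~\ref{thm:dual} provides the
partial composition on noncrossing dual $\M$-cliques sought in~\cite{Gir23}. With
$m:=\#\M$, it also gives
\[
    \dim\NC\M^!(n)=m^{n+1}\sum_S(m^2-m)^{\#S},
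\]
the sum running over the dissections of $P_n$. For $m=2$ and $n=2,3,4$, this yields $8$,
$80$, and $992$, in agreement with~\cite{Gir23}.

\section{Conclusion and perspectives}
The presentation and the Koszulity of $\NC\M$ reduce to two facts about unlabeled polygons,
Lemmas~\ref{lem:fan} and~\ref{lem:sphere}. The reduction uses the product of $\M$ only
through the identity $a\star\one=a$. This explains why, for finite $\M$, the dimensions of
$\Rel$ and of $\NC\M^!$ depend only on $\#\M$.

The change of labels requires every pair of $\M^2$ to be allowed on every cut. This may fail
in a suboperad generated by some of the triangles, and~\cite{Gir23} exhibits such a
suboperad that is not quadratic. It would be interesting to know for which sets of
triangles the bar complex still splits in this way.

\end{document}
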